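\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ip}[1]{\langle{#1}\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tQ}{\widetilde Q}

\begin{document}

\title{Levinson's theorem for graphs with periodic ends}
\author{Claude}
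\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Levinson's theorem for every weighted graph obtained by finitely many changes from finitely many periodic graphs and their half-spaces, in any dimension and with no assumption on the band structure. In one dimension we determine the contribution of every state: a solution growing like $x^j$ at a threshold of order $r>2j+1$ counts as $1-(2j+1)/r$ of a bound state. For one-dimensional graphs without flat bands we also allow perturbations of infinite support, under a moment condition that we show to be optimal.
\end{abstract}

\section{Introduction}

According to Levinson's theorem \cite{Lev49}, the total change in the phase of a scattered wave determines how many bound states a potential supports. Versions for a discrete half line are due to Case and Kac \cite{CK73} and to Hinton, Klaus, and Shaw \cite{HKS91}. Motivated by the use of graph scattering in quantum computation \cite{FG98,Chi09}, Childs and Strouse proved such a theorem for a finite graph with one semi-infinite path attached \cite{CS11}, and Childs and Gosset extended it to several paths \cite{CG12}. In these results a state counts as one bound state or as half of one.

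Later work has relaxed the model in three directions. Ballesteros, Franco C\'ordova, Naumkin, and Schulz-Baldes allowed matrix potentials with a finite first moment on a family of identical paths \cite{BFNS}. Austen, Parra, Rennie, and Richard \cite{APRR} and Nguyen, Parra, and Richard \cite{NPR} treated thresholds inside the continuous spectrum, for a half-cylinder with a potential on its first layer. Bellissard and Schulz-Baldes considered finite perturbations of a lattice of dimension $d\ge3$ with a single band that is a Morse function, with some restrictions on threshold resonances \cite{BS12}. All of these works concern bands with nondegenerate critical points. For general periodic half-line graphs, Cojuhari and Sahbani gave conditions under which eigenvalues can accumulate only at thresholds \cite{CoS}.

In this paper we replace the paths by arbitrary periodic graphs. For perturbations of finite support we prove Levinson's theorem in every dimension, allowing band crossings, flat bands, degenerate critical points, embedded eigenvalues, and resonances of every kind. Each state contributes a number between $0$ and $1$ that we call its \emph{binding}. In one dimension we compute the binding from the growth of the state. There, in the absence of flat bands, we also allow perturbations with a finite $(r-1)$st moment, where $r$ is the largest order of a threshold, and we show that no weight of smaller order suffices. Generically $r=2$, so this is the classical first moment condition.

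As in the earlier proofs, we study the zeros and singularities of an analytic function, here Krein's perturbation determinant. Its regularity in arbitrary dimension comes from the integration theory of subanalytic functions \cite{CLR00,CM11}. In one dimension we split and rescale the Birman--Schwinger operator, in the spirit of Jensen and Nenciu \cite{JN01}; threshold analysis with only a first moment goes back to Klaus \cite{Kla88}. The link between the growth of solutions and the scaling of spectral measures is familiar from Jitomirskaya and Last \cite{JL99}. In the continuum, fractional terms in Levinson's theorem are known to arise from inverse-square potentials \cite{JNW}, and hierarchies of resonances are known for powers of the Laplacian (see, e.g., Ref.~\cite{CSWY}).

Section~\ref{sec:scatter} sets up the model and defines the binding. Section~\ref{sec:levinson} states and proves the results, and Section~\ref{sec:discussion} mentions some remaining questions.

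\section{Scattering on graphs}\label{sec:scatter}

We identify a weighted graph with its Hermitian adjacency matrix. A \emph{periodic graph} of dimension $d\ge1$ has vertex set $\Z^d\times\{1,\dots,q\}$, finite degrees, and translation-invariant weights. Its \emph{half-space} is the subgraph induced on the cells $x\in\Z^d$ with $x_1\ge1$. A \emph{background} $H_0$ is a disjoint union of finitely many finite graphs, periodic graphs, and half-spaces. The Hamiltonian is $H=H_0+V$, where the Hermitian matrix $V$ may add, delete, and reweight edges and self-loops.

We call $H_0$ \emph{one-dimensional} if $d=1$ for all of its infinite pieces. In that case let $L$ be the union of the corresponding two-sided periodic graphs. Under the Fourier transform $\hat\psi(k)=\sum_xe^{-\ii kx}\psi(x)$, it acts as multiplication by a Hermitian matrix $h(k)$, its \emph{symbol}. By Rellich's theorem \cite[Sec.~II.6]{Kato}, the eigenvalues of $h(k)$ and an orthonormal basis of eigenvectors can be chosen analytically in $k\in\R$. The eigenvalue branches $\lambda(k)$ are the \emph{bands}, and a constant band is \emph{flat}. Let $r\ge2$ be the least integer such that, for every other band and every $k_0$, the function $\lambda(k)-\lambda(k_0)$ vanishes to order at most $r$ at $k_0$.

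Write $\ip{x}=1+|x|$, and regard the finite pieces as lying in the cell $x=0$. We assume one of the following.
\begin{itemize}
\item[(F)] $V$ has finitely many nonzero entries.
\item[(D)] $H_0$ is one-dimensional with no flat band, and the blocks $V_{xy}$ between cells satisfy
\begin{equation}\label{eq:decay}
\sum_{x,y}\ip{x}^{r-1/2}\ip{y}^{-1/2}\norm{V_{xy}}<\infty .
\end{equation}
\end{itemize}
If the edges have bounded length, \eqref{eq:decay} says that $\sum_{x,y}\ip{x}^{r-1}\norm{V_{xy}}<\infty$. We write $G(z)=(H-z)^{-1}$ and $G_0(z)=(H_0-z)^{-1}$.

\subsection{Scattering states}\label{sec:scattering}

Since $V$ is trace class, the wave operators for $(H,H_0)$ exist and are complete. For almost every energy $E$, the unitary matrix $S(E)$ relating incoming and outgoing states differs from the identity by a trace class operator \cite{Yaf92}. We put $\det S(E)=1$ where there are no scattering states.

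Call $\det S$ \emph{piecewise continuous} if, after modification on a null set, it is continuous outside a finite set and has one-sided limits everywhere. Its \emph{winding} $w(S)$ is then $1/2\pi$ times the sum of the increments of $\arg\det S(E)$ over the intervals of continuity. Jumps are not included, so $w(S)$ need not be an integer.

In one dimension, waves travel in finitely many channels. A \emph{channel} $a$ at energy $E$ consists of a band $\lambda$ that is not flat and a momentum $k_a\in[-\pi,\pi)$ with $\lambda(k_a)=E$. For small $k$ we write
\[
\lambda(k_a+k)-E=e_a(k)=k^{r_a}\tilde e_a(k),\qquad \tilde e_a(0)\ne0,
\]
and let $u_a(k)$ be the corresponding unit eigenvector of $h(k_a+k)$. We call $r_a$ the \emph{order} of the channel, and we call $E$ a \emph{threshold} if some $r_a\ge2$. Fix a smooth cutoff $0\le\eta\le1$ that equals $1$ near $0$ and has sufficiently small support. The \emph{amplitude} of a polynomially bounded state $\psi$ in channel $a$ is the smooth function $\psi_a$ on $\R$ with Fourier transform
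\begin{equation}\label{eq:amp}
\hat\psi_a(k)=\eta(k)\,u_a(k)^\dag\,\hat\psi(k_a+k).
\end{equation}
Here $\psi$ is extended by zero to the vertices of $L$, and the finite pieces are ignored. For example, the plane wave $e^{\ii k_ax}u_a(0)$ has amplitude $1$ in channel $a$ and $0$ in the others.

\subsection{Bound states}\label{sec:bound}

If a finitely supported state $f$ overlaps a bound state of energy $E$, then the smoothed density of states $\Im\ip{f,G(E+\ii\eps)f}$ diverges like $\eps^{-1}$. A half-bound state on a path produces the weaker divergence $\eps^{-1/2}$. In general, put $\tau(0)=0$ and
\[
\tau(f)=\limsup_{\eps\downarrow0}\frac{\log\bigl(\norm f^2+\Im\ip{f,G(E+\ii\eps)f}\bigr)}{\log(1/\eps)}\in[0,1].
\]
The \emph{binding} at energy $E$ of a nonzero function $\psi$ on the vertices is
\[
b(\psi)=\inf\{\tau(f)\colon f\text{ finitely supported},\ \ip{f,\psi}\ne0\}.
\]
Bound states have binding $1$. If $H$ has finite degrees, then $\tau((H-E)f)=0$, so $b(\psi)>0$ implies $H\psi=E\psi$.

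For $0<t\le1$, the states with $b(\psi)\ge t$, together with $0$, form a vector space $\cB_t$: it is the annihilator of the subspace $\{f\colon\tau(f)<t\}$. The number of states, each counted with its binding, is
\[
N_E(H)=\int_0^1\dim\cB_t\dd t,\qquad N(H)=\sum_EN_E(H).
\]

We write $\nu(E)=N_E(H)-N_E(H_0)$ for the excess due to $V$. Under (F) both terms can be infinite, for instance at a flat band. In case (F) we therefore choose a finite set $\Lambda$ of vertices supporting $V$, define $N_E^\Lambda$ using the restriction $\cB_t|_\Lambda$ in place of $\cB_t$, and set
\[
\nu(E)=N^\Lambda_E(H)-N^\Lambda_E(H_0).
\]
This discards only states that vanish on $\Lambda$ and so do not feel $V$. We will see that the difference is independent of $\Lambda$. Letting $\Lambda$ grow then shows that the two definitions agree whenever $N_E(H_0)$ is finite.

\section{Levinson's theorem}\label{sec:levinson}

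Our substitute for the analytically continued reflection coefficient is $D(z)=\det(1+VG_0(z))$, which is analytic and nonzero for $\Im z>0$. We choose the branch of $\log D$ that vanishes at infinity. We use the following result \cite[Ch.~8]{Yaf92}.

\begin{theorem}[Krein; Birman and Krein]\label{thm:krein}
Let $H_0$ be bounded and self-adjoint, and let $V=V^\dag$ be trace class. The limit $\theta(E)=\lim_{\eps\downarrow0}\arg D(E+\ii\eps)$ exists almost everywhere and is integrable with compact support. Moreover,
\[
\log D(z)=\frac1\pi\int\frac{\theta(\lambda)}{\lambda-z}\dd\lambda,
\qquad \det S(E)=e^{-2\ii\theta(E)}\quad\text{for almost every }E .
\]
\end{theorem}

Our main result is the following.

\begin{theorem}[Levinson's theorem for graphs with periodic ends]\label{thm:levinson}
Assume (F) or (D). Then $\det S$ is piecewise continuous, the numbers $\nu(E)$ are rational and vanish for all but finitely many $E$, and
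\[
w(S)=-\sum_E\nu(E).
\]
Under (D), both $N(H)$ and $N(H_0)$ are finite, so $w(S)=N(H_0)-N(H)$.
\end{theorem}

In one dimension the count is explicit.

\begin{theorem}\label{thm:binding}
Let $H_0$ be one-dimensional and assume (F) or (D). If there is no flat band at $E$, then $\cB_1$ is the space of square-summable solutions of $H\psi=E\psi$, and for $0<t<1$, $\cB_t$ is the space of solutions with
\begin{equation}\label{eq:growth}
\psi(x)=O\bigl(\ip x^{(r(1-t)-1)/2}\bigr),\qquad
\psi_a(x)=O\bigl(\ip x^{(r_a(1-t)-1)/2}\bigr)\ \text{ for all }a.
\end{equation}
If $0<b(\psi)<1$, then
\[
b(\psi)=1-\frac{2j+1}{r_a}
\]
for a channel $a$ and an integer $j\ge0$ such that $x^{-j}\psi_a(x)$ has a nonzero limit at $+\infty$ or $-\infty$. If there is a flat band at $E$, the descriptions of the spaces $\cB_t$ hold after restriction to any finite set of vertices.
\end{theorem}

When $r=2$, the only positive bindings are $1$ and $\frac12$. If $H_0$ consists of semi-infinite paths and $m$ isolated vertices, then $N(H_0)=m$. Since the unit circle covers the band $[-2,2]$ twice, we recover the winding number $2(m-n_b-n_c-\frac12n_h)$ of Refs.~\cite{CS11,CG12}. If $H_0$ consists of $q$ two-sided paths, then $N(H_0)=q$, and we recover the formula of Ref.~\cite{BFNS}.

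For an example with $r=3$, let $H_0$ have symbol $\sin^3k$. The states $1$ and $(-1)^x$ at $E=0$ have binding $\frac23$, and the states $(\pm\ii)^x$ at $E=\pm1$ have binding $\frac12$, so $N(H_0)=\frac73$. A positive self-loop at the origin leaves only $1-(-1)^x$ and creates one bound state. Thus $N(H)=\frac53$ and $w(S)=\frac23$.

To prove Theorem~\ref{thm:levinson}, we show that $\theta$ is piecewise continuous and that
\begin{equation}\label{eq:jump}
\theta(E+)-\theta(E-)=-\pi\nu(E)\qquad\text{for every }E.
\end{equation}

\subsection{Perturbations of finite support}

Assume (F). Let $M(z)$ and $M_0(z)$ be the $\Lambda\times\Lambda$ blocks of $G(z)$ and $G_0(z)$, so that
\begin{equation}\label{eq:M}
D=\det(1+M_0V),\qquad M=(1+M_0V)^{-1}M_0.
\end{equation}

A real function is \emph{constructible} if it is a polynomial in globally subanalytic functions and logarithms of positive such functions. We need three known facts.
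\begin{itemize}
\item Integrating an integrable, globally subanalytic function over some of its variables gives a constructible function of the others \cite{CLR00,CM11}.
\item Constructible functions are definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DM94}. The domain of a definable function splits into finitely many connected definable cells on which the function is continuous, and a bounded definable function of one variable has one-sided limits \cite[Ch.~3]{vdD98}.
\item By Puiseux expansion, a constructible function of $\eps>0$ either vanishes for small $\eps$ or is asymptotic to $c\,\eps^p(\log\eps)^l$ with $c\ne0$, $p$ rational, and $l$ an integer.
\end{itemize}

\begin{lemma}\label{lem:tame}
The real and imaginary parts of the entries of $M_0(z)$ are constructible on $\Im z>0$, and $\theta$ is piecewise continuous.
\end{lemma}

\begin{proof}
For a finite piece the entries are rational functions. For a periodic piece they are integrals over $k\in[-\pi,\pi]^d$ of rational functions of $z$ and the $e^{\ii k_j}$.

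For a half-space, group the layers so that only consecutive layers are adjacent and the vertices of $\Lambda$ lie in the first. A Fourier transform along the boundary gives a block tridiagonal matrix with blocks $B^\dag,A,B$ that are trigonometric polynomials in $k\in[-\pi,\pi]^{d-1}$. The corner block $X$ of its resolvent satisfies $(A-z-BXB^\dag)X=1$, and the first block column has entries $(-XB^\dag)^{x-1}X$. Hence $XB^\dag$ has spectral radius less than $1$. Conversely, for any $X$ with these two properties, that column is square-summable and solves the resolvent equation. The two properties thus characterize $X$, which is therefore semialgebraic in $z$ and the $e^{\ii k_j}$ by the Tarski--Seidenberg theorem. In all cases we are integrating globally subanalytic functions of $(k,z)$, which proves the first claim.

By \eqref{eq:M}, the principal argument of $D$ is definable, so it is continuous on each of finitely many cells. On each cell it differs from $\arg D$ by a constant. Thus $\arg D$ is bounded and definable, and so is its boundary value $\theta$.
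\end{proof}

\begin{lemma}\label{lem:det}
As $\eps\downarrow0$, $|\det(M(E+\ii\eps)+\ii)|=\eps^{-N_E^\Lambda(H)+o(1)}$, and $N_E^\Lambda(H)$ is rational.
\end{lemma}

\begin{proof}
The dimension of $\cB_t|_\Lambda$ is the codimension of $\{f\in\C^\Lambda\colon\tau(f)<t\}$. Every basis of $\C^\Lambda$ has at least this many vectors with $\tau\ge t$, and a basis adapted to this chain of subspaces has exactly this many for all $t$. Hence
\begin{equation}\label{eq:min}
N^\Lambda_E(H)=\min_{\text{bases }\{f_i\}}\ \sum_i\tau(f_i).
\end{equation}

Consider the positive definite form $Y=1+\Im M(E+\ii\eps)$, and write $Y(f)=Y(f,f)$. By Lemma~\ref{lem:tame} and \eqref{eq:M}, every positive rational expression in the real and imaginary parts of its entries is $\eps^{p+o(1)}$ for some rational $p$. In particular each $\tau(f)$ is rational. By the spectral theorem, the derivative in $\eps$ satisfies $-Y\le\eps Y'\le Y$.

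We claim that a family of forms with these two properties has a basis, independent of $\eps$, with $\prod_iY(f_i)=\eps^{o(1)}\det Y$. Fix $f_1\ne0$. For $f\notin\C f_1$, put $c=Y(f_1,f)/Y(f_1)$ and $f^\perp=f-cf_1$. The form $Y^\perp(f)=Y(f^\perp)$ on the quotient by $\C f_1$ has derivative $Y'(f^\perp)$, so it inherits both properties, and $\det Y=Y(f_1)\det Y^\perp$. Furthermore, for some $p$,
\[
|\eps c'|=\frac{|\eps Y'(f_1,f^\perp)|}{Y(f_1)}\le\Bigl(\frac{Y^\perp(f)}{Y(f_1)}\Bigr)^{1/2}=\eps^{p+o(1)}.
\]
Integrating from $0$ if $p>0$, and from a fixed point otherwise, gives a constant $c_0$ with $|c-c_0|\le\eps^{p+o(1)}$. Then
\[
Y(f-c_0f_1)=Y^\perp(f)+|c-c_0|^2Y(f_1)=\eps^{o(1)}Y^\perp(f).
\]
So a suitable basis of the quotient lifts, and the claim follows by induction. Together with Hadamard's inequality and \eqref{eq:min}, it gives $\det Y=\eps^{-N^\Lambda_E(H)+o(1)}$.

Since $\Im(M+\ii)=Y$, we have $|\det(M+\ii)|\ge\det Y$. For the upper bound, let $\sigma_f$ be the spectral measure of $f$. Then
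\[
\sigma_f([E-s,E+s])\le2s\Im\ip{f,G(E+\ii s)f}\le s^{1-\tau(f)+o(1)},
\]
and summing over dyadic $s$ gives $\int|\lambda-E-\ii\eps|^{-1}\dd\sigma_f\le\eps^{-\tau(f)+o(1)}$. By the Cauchy--Schwarz inequality, $|\ip{f,(M+\ii)f'}|\le\eps^{-(\tau(f)+\tau(f'))/2+o(1)}$. Now expand the determinant in a basis attaining \eqref{eq:min}.
\end{proof}

\begin{lemma}\label{lem:jumpF}
Under (F), equation \eqref{eq:jump} holds. In particular, $\nu(E)$ does not depend on $\Lambda$.
\end{lemma}

\begin{proof}
Let $W=(V-\ii)^{-1}$ on $\C^\Lambda$, so that $\Im W>0$. By \eqref{eq:M},
\[
(1+M_0V)(M+\ii)=(M_0+W)(1+\ii V).
\]
Since $\Im M_0\ge0$, the matrices $M_0+W$ and $M_0+\ii$ have uniformly bounded inverses. They differ by a constant, so the modulus of the ratio of their determinants is bounded above and below. Lemma~\ref{lem:det}, applied to $H$ and to $H_0$, therefore gives $|D(E+\ii\eps)|=\eps^{\nu(E)+o(1)}$. On the other hand, by Theorem~\ref{thm:krein} and Lemma~\ref{lem:tame},
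\[
\log|D(E+\ii\eps)|=\frac1\pi\int\frac{(\lambda-E)\,\theta(\lambda)}{(\lambda-E)^2+\eps^2}\dd\lambda
=\Bigl(\frac{\theta(E+)-\theta(E-)}{\pi}+o(1)\Bigr)\log\frac1\eps.\qedhere
\]
\end{proof}

\subsection{Solutions in one dimension}

For perturbations of infinite support, Lemma~\ref{lem:tame} no longer controls $D$. The next three subsections prove the following replacement, in which the energy has been shifted to $0$.

\begin{proposition}\label{prop:local}
Let $L$ be a translation-invariant operator on $\ell^2(\Z;\C^q)$ with a real-analytic Hermitian symbol and no flat band at $0$. Let $r\ge1$ be at least the order of every channel at $0$, and let $H=L+V$, where $V=V^\dag$ satisfies \eqref{eq:decay}. Then $N_0(H)$ is finite, the conclusions of Theorem~\ref{thm:binding} hold at $E=0$, and for some $c\ne0$,
\[
\det\bigl(1+V(L-z)^{-1}\bigr)=z^{N_0(H)-n_0}(c+o(1)),\qquad n_0=\sum_a\sum_{0\le j<(r_a-1)/2}\Bigl(1-\frac{2j+1}{r_a}\Bigr),
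\]
as $z\to0$ in any manner within the upper half plane.
\end{proposition}

Let $T_a$ be the map $\psi\mapsto\psi_a$. Its kernel decays rapidly away from the diagonal, so $T_a$ and $T_a^\dag$ respect all polynomial weights. We have $T_aL=e_a(-\ii\partial)T_a$ and $T_aT_b^\dag=\delta_{ab}\,\eta^2(-\ii\partial)$. Choose a second cutoff $\tilde\eta$ equal to $1$ near the support of $\eta$, such that no $\tilde e_a$ vanishes on the support of $\tilde\eta$. Let $g_{a,z}$ be the function with Fourier transform $\tilde\eta/(e_a-z)$. Then $G_L(z)=(L-z)^{-1}$ satisfies
\begin{equation}\label{eq:split}
G_L(z)\psi=\sum_aT_a^\dag(g_{a,z}*\psi_a)+R(z)\psi,\qquad
\psi=\sum_aT_a^\dag\psi_a+R(0)L\psi .
\end{equation}
Here $R(z)=(1-\sum_aT_a^\dag T_a)G_L(z)$ has a symbol that is smooth in $k$ and analytic in $z$ near $0$.

Define the exponents
\[
\mu_a(t)=\tfrac12\bigl(r_a(1+t)-1\bigr),\qquad \gamma_a(t)=\tfrac12\bigl(r_a(1-t)-1\bigr)=r_a-1-\mu_a(t),
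\]
and define $\mu(t),\gamma(t)$ in the same way using $r$. For $|t|\le1$ we have $\mu_a(t)\le\mu(t)$ and $\gamma_a(t)\le\gamma(t)$. By \eqref{eq:decay}, Hermiticity, and convexity,
\begin{equation}\label{eq:decayt}
\sum_{x,y}\ip x^{\mu(t)}\norm{V_{xy}}\ip y^{\gamma(t)}<\infty\qquad(|t|\le1).
\end{equation}

Let $\ell^1_p$ and $L^1_p$ denote the spaces with weight $\ip x^p$. For $0\le t\le1$ we use the following spaces.
\begin{itemize}
\item $\cF_t$ consists of the $f\in\ell^1_{\mu(t)}$ with $\int x^jf_a\dd x=0$ for all $a$ and all $0\le j<\mu_a(t)$. The \emph{leading moments} of $f$ are the numbers $\int x^{\mu_a(t)}f_a\dd x$ for which $\mu_a(t)$ is an integer.
\item $\cX_t$ consists of the polynomially bounded $\psi$ with $L\psi\in\ell^1_{\mu(t)}$ and $\psi_a=O(\ip x^{\gamma_a(t)})$ for all $a$. Replacing $O$ by $o$ defines the subspace $\cX_t^\circ$.
\item $\cE_t$ consists of the $\psi\in\cX_t$ with $H\psi=0$.
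\end{itemize}
By \eqref{eq:split}, elements of $\cX_t$ are $O(\ip x^{\gamma(t)})$. By \eqref{eq:decayt}, $\cE_t$ is then precisely the space of solutions satisfying \eqref{eq:growth}.

We recover an amplitude from its $r_a$th derivative as follows. Fix $a$ and $t$, and abbreviate $\rho=r_a$, $\mu=\mu_a(t)$, $\gamma=\gamma_a(t)$. Let $\kappa(x)=1_{x>0}\,x^{\rho-1}/(\rho-1)!$ and
\begin{equation}\label{eq:K}
K(x,y)=\kappa(x-y)-\sum_{0\le j\le\mu}\frac{(-y)^j}{j!}\kappa^{(j)}(x)-\sum_{0\le l<\gamma}\frac{x^l}{l!}\kappa^{(l)}(-y).
\end{equation}
This is a combination of the monomials $x^l(-y)^j/(l!\,j!)$ with $j+l=\rho-1$. For $j\le\mu$ the coefficient is $1_{x>y}-1_{x>0}$, which vanishes unless $|x|\le|y|$. For $j>\mu$ it is $1_{x>y}-1_{0>y}$, which vanishes unless $|y|\le|x|$. Hence
\begin{equation}\label{eq:Kbound}
|K(x,y)|\le C\ip x^{\rho-1-p}\ip y^p\qquad\text{for }\lfloor\mu\rfloor\le p\le\lfloor\mu\rfloor+1 .
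\end{equation}
For fixed $y$ and $|x|>|y|$, only powers $l<\gamma$ occur. By dominated convergence, $KF=\int K(\cdot,y)F(y)\dd y$ is therefore $o(|x|^\gamma)$ for every $F\in L^1_\mu$.

\begin{lemma}\label{lem:rep}
Let $\psi\in\cX_t$ and $F=\psi_a^{(\rho)}$. Then
\begin{equation}\label{eq:rep}
\psi_a=KF+P_a+\alpha_ax^\gamma+\beta_a\kappa^{(\mu)},
\end{equation}
where $P_a$ is a polynomial of degree less than $\gamma$. The last two terms occur only if $\mu$ is an integer, and then $\beta_a=\int(-y)^\mu F\dd y/\mu!$. Moreover, $L\psi\in\cF_t$, and its leading moments are nonzero multiples of the $\beta_a$.
\end{lemma}

\begin{proof}
With $f=L\psi$ we have
\begin{equation}\label{eq:F}
\hat F=\ii^\rho(\tilde\eta/\tilde e_a)\hat f_a,
\end{equation}
so $F\in L^1_\mu$. Put $m_j=\int(-y)^jF\dd y/j!$. By \eqref{eq:K}, the $\rho$th derivative of $KF+\sum_{j\le\mu}m_j\kappa^{(j)}$ is $F$, so this function differs from $\psi_a$ by a polynomial. The bound on $\psi_a$ at $-\infty$ shows that the polynomial has degree at most $\gamma$. The bound at $+\infty$ then shows that $m_j=0$ for $j<\mu$. Comparing Taylor coefficients at $0$ in \eqref{eq:F} gives the last statement.
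\end{proof}

In particular, $\psi\in\cX_t^\circ$ if and only if all $\alpha_a$ and $\beta_a$ vanish. Let $\mathcal T$ be the finite set consisting of $1$ and the positive numbers $1-(2j+1)/r_a$ with integer $j\ge0$. For $0\le t<1$, let $t^+$ be the least element of $\mathcal T$ greater than $t$.

\begin{lemma}\label{lem:improve}
\begin{enumerate}
\item[(a)] If $f\in\cF_0$ has vanishing leading moments, then $f=L\phi$ for some $\phi\in\cX_0^\circ$.
\item[(b)] For $0\le t<1$, $\cE_t\cap\cX_t^\circ=\cE_{t^+}$.
\item[(c)] Each $\cE_t$ has finite dimension, and $\cE_1$ is the space of square-summable solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
For given $t$, define $\cK f=\sum_aT_a^\dag KF+R(0)f$, where in each channel $F$ is given by \eqref{eq:F}.

(a) Take $t=0$ and $\phi=\cK f$. In each channel $m_j=0$ for all $j\le\mu$, so $(KF)^{(\rho)}=F$ and hence $L\phi=f$. The amplitude $\phi_a=\eta^2(-\ii\partial)KF+T_aR(0)f$ is $o(|x|^{\gamma_a(0)})$, since $\gamma_a(0)\ge0$.

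(b) Clearly $\cE_{t^+}\subseteq\cE_t\cap\cX_t^\circ$. No integer lies strictly between $\mu_a(t)$ and $\mu_a(t^+)$. So by \eqref{eq:Kbound}, the kernel of $\cK$ is $O(\ip x^{\gamma(s)}\ip y^{\mu(s)})$ for both $s=t$ and $s=t^+$. Let $\psi\in\cE_t\cap\cX_t^\circ$. By \eqref{eq:split} and \eqref{eq:rep},
\begin{equation}\label{eq:volterra}
\psi+\cK V1_{|y|>Y}\,\psi=\sum_aT_a^\dag P_a-\cK V1_{|y|\le Y}\,\psi .
\end{equation}
Since $\deg P_a\le\gamma_a(t^+)$, the right side is $O(\ip x^{\gamma(t^+)})$. By \eqref{eq:decayt}, for large $Y$ the operator $\cK V1_{|y|>Y}$ is a strict contraction in both norms $\sup_x\ip x^{-\gamma(s)}|\psi(x)|$. The Neumann series therefore gives $\psi=O(\ip x^{\gamma(t^+)})$. Then $L\psi=-V\psi\in\ell^1_{\mu(t^+)}$, and $\psi_a=KF+P_a=O(\ip x^{\gamma_a(t^+)})$ by \eqref{eq:Kbound}.

(c) For $t=1$ we have $\psi_a=KF$. Thus \eqref{eq:volterra} holds with $P_a=0$, and it determines $\psi$ from its values on $|y|\le Y$. So $\cE_1$ has finite dimension, and by (b) so does every $\cE_t$. Also $\norm{K(\cdot,y)}_{L^2}\le C|y|^{\rho-1/2}$ when $t=1$, so $\cX_1\subseteq\ell^2$ by \eqref{eq:split}. Conversely, a square-summable solution lies in $\cE_0$ and its amplitudes tend to $0$. Whenever it lies in $\cE_t$, its coefficients $\alpha_a,\beta_a$ must therefore vanish. Repeated use of (b) places it in $\cE_1$.
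\end{proof}

\subsection{The periodic resolvent}

In this subsection $z\to0$ within either the upper or the lower half plane, and powers of $z$ are principal. We say that a family of functions has \emph{size} $\sigma$ if, after multiplication by $z^{-\sigma}$, it is uniformly bounded and converges pointwise. Fix a channel, with $\rho=r_a$, and let $g_z=g_{a,z}$ and $\Delta_z=zg_z*\kappa$.

\begin{lemma}\label{lem:size}
Put $\sigma(s)=(s+1)/\rho-1$. For integers $i\ge0$, the derivative $g_z^{(i)}$ has size $\min\{\sigma(i),0\}$. For $i\ge\rho-1$, the derivative $\Delta_z^{(i)}$ has size $\min\{\sigma(i),1\}$.
\end{lemma}

\begin{proof}
Consider $\int e^{\ii kx}k^i\varphi(k)(e_a(k)-z)^{-1}\dd k$, where $\varphi$ is $\tilde\eta$ or $\tilde\eta\tilde e_a$ and so is analytic near $0$. For $x\ge0$, push the part of the contour near $0$ onto a fixed small upper semicircle. The new integral is bounded uniformly in $x$ and analytic in $z$ near $0$. The small roots of $e_a(k)=z$ are analytic functions of $z^{1/\rho}$, each asymptotic to a nonzero multiple of $z^{1/\rho}$. They are never real, so the same ones are crossed for every $z$. Each residue is $e^{\ii kx}z^{\sigma(i)}(\mathrm{const}+o(1))$, where $|e^{\ii kx}|\le1$ and $e^{\ii kx}\to1$. For $x<0$ use the lower semicircle. Thus the integral has size $\min\{\sigma(i),0\}$, which proves the first claim.

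For $i\ge\rho$ we have $\Delta_z^{(i)}=zg_z^{(i-\rho)}$. Finally, $\Delta_z^{(\rho-1)}(x)=\int_{-\infty}^xzg_z$ and $z\hat g_z=k^\rho\tilde\eta\tilde e_a/(e_a-z)-\tilde\eta$. So $\Delta_z^{(\rho-1)}$ is a multiple of the above integral with $i=\rho-1$, plus a fixed bounded function.
\end{proof}

For a smooth function $v$, let $[v]_{n',n}(x,y)$ be obtained from $v(x-y)$ by subtracting the Taylor polynomial of degree less than $n$ at $y=0$, and then subtracting from the result its Taylor polynomial of degree less than $n'$ at $x=0$.

\begin{lemma}\label{lem:taylor}
Let $p,p'\ge0$, $s=p+p'$, $n'=\lceil p'\rceil$, and $n\in\{\lceil p\rceil,\lfloor p\rfloor+1\}$. Suppose that either $v_z=g_z$ and $s\le\rho-1$, or $v_z=\Delta_z$ and $\rho-1\le s\le2\rho-1$. For $F\in L^1_p$ and $F_1\in L^1_{p'}$, the quantity
\[
z^{-\sigma(s)}\iint\overline{F_1(x)}\,[v_z]_{n',n}(x,y)\,F(y)\dd x\dd y
\]
is bounded by $C\norm F\norm{F_1}$ and converges. The limit is $0$ if $n>p$ and $s$ is below the top of its range.
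\end{lemma}

\begin{proof}
Taylor's theorem gives $|[v]_{n',n}|\le C|x|^{i'}|y|^i\sup|v^{(i+i')}|$ for nonnegative $i\in\{n-1,n\}$ and $i'\in\{n'-1,n'\}$. The point $(p',p)$ is a convex combination of such points $(i',i)$ with $i+i'\in\{\lfloor s\rfloor,\lceil s\rceil\}$. Taking the corresponding geometric mean and using Lemma~\ref{lem:size}, we get
\[
|[v_z]_{n',n}(x,y)|\le C|z|^{\sigma(s)}|x|^{p'}|y|^p.
\]
By the integral form of the remainder, $[v_z]_{n',n}$ is a constant times $x^{n'}y^n$ times an average of $v_z^{(n+n')}$. This derivative has size at least $\sigma(s)$, and strictly greater in the last case of the statement. Dominated convergence finishes the proof.
\end{proof}

For each $a$ and each $j\ge0$ with $2j+1<r_a$, choose a finitely supported $\chi^{a,j}$ such that
\[
\int x^l(\chi^{a,j})_b\dd x=\delta_{ab}\delta_{jl}\qquad\text{for all channels $b$ and all }0\le l<r_b.
\]
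This is possible because trigonometric polynomials can have any prescribed jets at finitely many points. We assign $\chi^{a,j}$ the negative \emph{level} $t=(2j+1)/r_a-1$, for which $\mu_a(t)=j$. These vectors span a complement of $\cF_0$ in $\ell^1_{\mu(0)}$, and their levels sum to $-n_0$. Elements of $\cF_t$ are said to have level $t$. Below, $\norm f$ denotes the norm in $\ell^1_{\mu(t)}$ if the level $t$ is nonnegative, and $1$ otherwise.

\begin{lemma}\label{lem:key}
Let $f'$ have level $t'$.
\begin{enumerate}
\item[(a)] Let $f$ have level $t$, where $t+t'<0$ or $t=t'=0$. Then $z^{-(t+t')/2}\ip{f',G_L(z)f}$ is bounded by $C\norm f\norm{f'}$ and converges. The limit is $0$ if $t+t'<0\le t$ and the leading moments of $f$ vanish.
\item[(b)] Let $\psi\in\cX_t$ and $t+t'\ge0$. Then $z^{-(t+t')/2}\ip{f',G_L(z)L\psi-\psi}$ is bounded by $C_\psi\norm{f'}$ and converges. If all $\beta_a$ vanish, the limit is
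\[
\begin{cases}
-\sum_a\alpha_a\ip{f'_a,x^{\gamma_a(t)}}&\text{if }t+t'=0,\\
0&\text{if }0<t+t'<2,\\
\ip{\psi',\psi}&\text{if $t=t'=1$ and $f'=L\psi'$ with $\psi'\in\cX_1$.}
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:split} and the identity $\sigma(\mu_a(t)+\mu_a(t'))=(t+t')/2$, valid in every channel.

(a) The term $\ip{f',R(z)f}$ is bounded and converges. In the term $\ip{f'_a,g_z*f_a}$, the vanishing moments allow us to replace $g_z(x-y)$ by $[g_z]_{n',n}$. Apply Lemma~\ref{lem:taylor} with $p=\mu_a(t)$ and $p'=\mu_a(t')$, taking $n=\lfloor p\rfloor+1$ if the leading moments of $f$ vanish and $n=\lceil p\rceil$ otherwise. The exception is when one of the vectors is a $\chi^{b,j}$ with $b\ne a$. Then give that vector the exponent $\rho-1$ and the other the exponent $0$. The term is $O(1)$, which is negligible since $t+t'<0$.

(b) We have $G_LL\psi-\psi=zG_L\psi$. The factor $\ip{f',R(z)\psi}$ is bounded and converges because $\gamma(t)\le\mu(t')$, so this part contributes $O(z)$. It remains to treat $\ip{f'_a,zg_z*\psi_a}$. Put $p'=\mu_a(t')\ge\gamma$. If $f'=\chi^{b,j}$ with $b\ne a$, put $p'=\mu_a(1)$ instead; the argument below then shows that the term is negligible.

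Insert \eqref{eq:rep}. Since $z\hat g_z=-1+O(k^\rho)$, convolution with $zg_z$ acts as $-1$ on polynomials of degree less than $\rho$. Polynomials of degree less than $p'$ are annihilated by $f'_a$. Thus $P_a$ and the last sum in \eqref{eq:K} contribute nothing. The term $\alpha_ax^\gamma$ contributes $-\alpha_a\ip{f'_a,x^\gamma}$, which vanishes unless $t+t'=0$. The remaining terms give
\[
\iint\overline{f'_a(x)}\,[\Delta_z]_{n',n}(x,y)\,F(y)\dd x\dd y .
\]
Here $n=\lfloor\mu\rfloor+1$ if $\beta_a=0$. Otherwise $\beta_a\kappa^{(\mu)}$ cancels the term $j=\mu$ of \eqref{eq:K}, and $n=\mu$. Lemma~\ref{lem:taylor} with $p=\mu$ now gives every claim except the value of the limit for $t=t'=1$. In that case $\ip{L\psi',G_L(\pm\ii\eps)\psi}\to\ip{\psi',\psi}$ by the spectral theorem, since $\psi,\psi'\in\ell^2$ and $L$ has no kernel in $\ell^2$.
\end{proof}

\subsection{The determinant near a threshold}

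Each edge or self-loop of $V$ is a difference of two positive operators of rank at most one. Thus $V=\sum_n\pm v_nv_n^\dag$ with finitely supported $v_n$, and \eqref{eq:decay} gives $\sum_n\norm{v_n}^2<\infty$ in the norm of $\ell^1_{\mu(0)}$. By adding small canceling pairs, we may assume that the $v_n$ span all finitely supported states. So
\[
V=JUJ^\dag,
\]
where $J$ maps the $n$th basis vector $|n\rangle$ of $\cH=\ell^2(\mathbb N)$ to $v_n$, and $U$ is diagonal with entries $\pm1$. The map $J\colon\cH\to\ell^1_{\mu(0)}$ is bounded. The determinant in Proposition~\ref{prop:local} equals $\det(UQ(z))$, where
\[
Q(z)=U+J^\dag G_L(z)J.
\]

We split $\cH$ according to level. By Lemma~\ref{lem:improve}, there are finitely many independent solutions $\psi_i$ with levels $t_i\in\mathcal T$ such that, for each $t>0$, those with $t_i\ge t$ form a basis of $\cE_t$. The vectors $\xi_i=-UJ^\dag\psi_i$ are independent and satisfy
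\begin{equation}\label{eq:xi}
J\xi_i=L\psi_i,\qquad Q(z)\xi_i=J^\dag\bigl(G_L(z)L\psi_i-\psi_i\bigr).
\end{equation}
They lie in $J^{-1}\cF_0$; let $\cH_0$ be a closed complement of their span in that space. Extend the list of the $\xi_i$ by a preimage under $J$ of each $\chi^{a,j}$, with its negative level $t_i$. Then $\cH=\cH_0\oplus\bigoplus_i\C\xi_i$, with bounded projections $\Pi$ and $\Pi_i$. For $w\in\cH$ we write $w^0=\Pi w$ and $w^t=\sum_{t_i=t}\Pi_iw$. For $t>0$ we have $w^t=-UJ^\dag\psi^t$, where $\psi^t$ is a combination of the $\psi_i$ of level $t$.

Define
\[
Z=\Pi+\sum_iz^{-t_i/2}\Pi_i,\qquad Z'=\Pi^\dag+\sum_iz^{-t_i/2}\Pi_i^\dag,\qquad \tQ=Z'QZ,
\]
so that
\begin{equation}\label{eq:scale}
\det(UQ)=z^{\sum_it_i}\det(U\tQ).
\end{equation}

\begin{lemma}\label{lem:limit}
As $z\to0$ in the upper half plane, $\tQ$ converges in norm to an operator $\tQ_0$. Also $\det(U\tQ)$ converges, and its limit is nonzero if $\tQ_0$ is injective.
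\end{lemma}

\begin{proof}
The vectors $f_n=J\Pi|n\rangle$ lie in $\cF_0$, and $\sum_n\norm{f_n}^2<\infty$ because $1-\Pi$ has finite rank. By Lemma~\ref{lem:key}(a), the matrix entries $\ip{f_n,G_Lf_{n'}}$ of $\Pi^\dag J^\dag G_LJ\Pi$ converge and are bounded by $C\norm{f_n}\norm{f_{n'}}$. So this operator converges in Hilbert--Schmidt norm, and its trace converges.

The rest of $\tQ-U$ has bounded finite rank. It consists of the constant $\Pi^\dag U\Pi-U$ and the blocks involving some $\Pi_i$. The numbers $z^{-(t_i+t_j)/2}\ip{\xi_i,Q\xi_j}$ and the vectors $z^{-t_j/2}\Pi^\dag Q\xi_j$ converge by Lemma~\ref{lem:key} and dominated convergence. Here we use part (a) when the levels have negative sum, and part (b) with \eqref{eq:xi} otherwise. The identity $Q(z)^\dag=Q(\bar z)$ lets us exchange the two arguments when needed, and it also handles the blocks $\Pi_i^\dag Q\Pi$.

Thus $X=U\tQ-1$ converges in Hilbert--Schmidt norm and $\tr X$ converges. Now $\det(1+X)=e^{\tr X}\det_2(1+X)$. The regularized determinant $\det_2$ is continuous in that norm and vanishes only when $1+X$ has a kernel \cite[Ch.~1]{Yaf92}.
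\end{proof}

To prove injectivity we use the positivity of $\Im Q$.

\begin{lemma}\label{lem:flux}
Let $z=\ii\eps$ with $\eps\downarrow0$ along a sequence. Suppose that $w_\eps\to w$ in $\cH$, that $\Im\ip{Zw_\eps,QZw_\eps}\to0$, and that $\ip{\xi_i,\tQ_0w}=0$ whenever $t_i<0$. Then $w=w^0+w^1$, and $Jw^0=L\phi$ for some $\phi\in\cX_0^\circ$. Moreover,
\begin{equation}\label{eq:test}
\ip{\xi_i,\tQ_0w}=0\ \text{ if }0<t_i<1,\qquad \ip{\xi_i,\tQ_0w}=\ip{\psi_i,\psi^1}\ \text{ if }t_i=1.
\end{equation}
\end{lemma}

\begin{proof}
Put $f=JZw_\eps=\sum_t(\ii\eps)^{-t/2}Jw_\eps^t$. Fix a channel $a$ and let $\delta=\eps^{1/r_a}$. Then
\[
2\pi\Im\ip{Zw_\eps,QZw_\eps}\ge\int\frac{\eps\,|\hat f_a(k)|^2}{e_a(k)^2+\eps^2}\dd k
=\int\frac{|\delta^{-\mu_a(0)}\hat f_a(\delta s)|^2}{s^{2r_a}\tilde e_a(\delta s)^2+1}\dd s .
\]
We have $\delta^{-\mu_a(0)}\eps^{-t/2}=\delta^{-\mu_a(t)}$. By Taylor's theorem and the moment conditions, $\delta^{-\mu_a(0)}\hat f_a(\delta s)$ therefore converges pointwise to a polynomial in $s$. Level $t$ contributes only when $\mu_a(t)$ is a nonnegative integer, and then it contributes a nonzero multiple of $s^{\mu_a(t)}\int x^{\mu_a(t)}(Jw^t)_a\dd x$. By Fatou's lemma the polynomial is zero. Distinct levels give distinct powers, so all these moments vanish. For $t<0$ this means that $w^t=0$. For $t>0$ it means that all the $\beta_a$ of $\psi^t$ vanish. For $t=0$ it gives $\phi$, by Lemma~\ref{lem:improve}(a).

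Next take $\xi_i$ with $J\xi_i=\chi^{a,j}$. By Lemma~\ref{lem:key}, only the level $t=-t_i$ contributes to $\ip{\xi_i,\tQ_0w}$, and the contribution is $-\alpha_a(\psi^t)$. Every coefficient $\alpha_a$ at a positive level arises in this way, so all of them vanish. For $0<t<1$, Lemma~\ref{lem:improve}(b) now gives $\psi^t\in\cE_{t^+}$. By the choice of the $\psi_i$, this forces $\psi^t=0$.

Finally, let $t_i>0$. Then $\ip{\xi_i,Qw^0}$ is a constant plus $\ip{L\psi_i,G_LL\phi-\phi}$, and the latter is $o(|z|^{t_i/2})$ by Lemma~\ref{lem:key}(b). The constant is zero because $z^{-t_i/2}\ip{\xi_i,Qw^0}$ converges. Hence $\ip{\xi_i,\tQ_0w^0}=0$, and Lemma~\ref{lem:key}(b) applied to $\psi^1$ gives \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Suppose that $\tQ_0w=0$. Since $Z^\dag(Z')^{-1}$ is uniformly bounded, we have $\ip{Zw,QZw}\to0$, so Lemma~\ref{lem:flux} applies with $w_\eps=w$. By \eqref{eq:test}, $\psi^1=0$, so $w\in\cH_0$ and $Jw=L\phi$. For every $\xi\in J^{-1}\cF_0$, the assumption $\tQ_0w=0$ and Lemma~\ref{lem:key}(b) with $t=t'=0$ give
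\[
0=\lim\ip{\xi,Qw}=\ip{\xi,Uw+J^\dag\phi}.
\]
By the definition of $\cF_0$, it follows that $Uw+J^\dag\phi=J^\dag\Phi$, where $\Phi$ is a combination of the functions $T_a^\dag x^j$ with $2j+1<r_a$. We have $L\Phi=0$ and $\Phi\in\cX_0^\circ$. So $\psi=\phi-\Phi\in\cX_0^\circ$ satisfies $w=-UJ^\dag\psi$ and $L\psi=Jw=-V\psi$. By Lemma~\ref{lem:improve}(b), $\psi$ is a combination of the $\psi_i$. Then $w$ lies both in $\cH_0$ and in the span of the $\xi_i$, so $w=0$.

Thus $\tQ_0$ is injective, and it is invertible because $\tQ_0-U$ is compact. By \eqref{eq:scale} and Lemma~\ref{lem:limit}, the determinant is $z^{\sum_it_i}(c+o(1))$ with $c\ne0$.

It remains to show that $\cB_t=\cE_t$. Let $f=J\xi$ be finitely supported. Let $t$ be the largest $t_i>0$ with $\ip{\psi_i,f}\ne0$, or $0$ if there is none. We claim that $\tau(f)=t$. For $z=\ii\eps$, the resolvent identity $G=G_L-G_LJQ^{-1}J^\dag G_L$ gives
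\[
\ip{f,Gf}=\ip{\xi,U\xi}-\ip{U\xi,Z\tQ^{-1}Z'U\xi}.
\]
For $t_i>0$ we have $\ip{\xi_i,U\xi}=-\ip{\psi_i,f}$. Hence $Z'U\xi$ and $Z^\dag U\xi$ are $O(\eps^{-t/2})$, and $\tau(f)\le t$. Equality is clear if $t=0$, and also if $t=1$, since then $f$ overlaps a bound state.

If $0<t<1$, let $w_\eps=z^{t/2}\tQ^{-1}Z'U\xi$. These vectors converge to some $w$ for which $\ip{\xi_i,\tQ_0w}$ is $0$ when $t_i<0$ and $-\ip{\psi_i,f}$ when $t_i=t$. In particular, \eqref{eq:test} fails. Since
\[
\Im\ip{Zw_\eps,QZw_\eps}=\eps^t\Im\ip{f,G(\ii\eps)f},
\]
Lemma~\ref{lem:flux} shows that this quantity stays away from $0$. This proves the claim.

The subspace $\{f\colon\tau(f)<t\}$ is therefore the annihilator of the finite-dimensional space $\cE_t$, so $\cB_t=\cE_t$. Consequently $\sum_it_i=N_0(H)-n_0$. The conclusions of Theorem~\ref{thm:binding} now follow from Lemmas~\ref{lem:rep} and~\ref{lem:improve}.
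\end{proof}

\subsection{Proofs of the theorems}

We first put a one-dimensional background on the whole line. Complete each half line to a two-sided graph. If the finite pieces have $m$ vertices in total, add to every cell $x\ne0$ a set of $m$ isolated vertices, with self-loops of a weight $\lambda_0$ outside the spectra of $H$ and $H_0$. Enlarge $L$ by $m$ flat bands at $\lambda_0$, and let $H'$ be its restriction to all the new vertices. Then $H\oplus H'$ and $H_0\oplus H'$ are perturbations of $L$ that satisfy \eqref{eq:decay}. Since $\tau(f\oplus f')=\max\{\tau(f),\tau(f')\}$, the spaces $\cB_t$ respect direct sums.

\begin{proof}[Proof of Theorem~\ref{thm:binding}]
For a given $E$ we may choose $\lambda_0\ne E$ and suppose that $H=L+V$. If there is no flat band at $E$, apply Proposition~\ref{prop:local}.

Otherwise (F) holds. Let $\Lambda$ be a finite set supporting $V$, and let $P$ project onto $\ker(L-E)$; its symbol is analytic by Rellich's theorem. Write $P=P_0+P_1$, where $P_1$ projects onto $P\C^\Lambda$. Then $P_1$ has finite rank and exponentially decaying entries, and $P_0$ projects onto eigenvectors of $H$ that vanish on $\Lambda$. Proposition~\ref{prop:local} applies at $E$ to
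\[
H+P_0=(L+P)+(V-P_1).
\]
This operator has the same channels as $H$ and the same resolvent on $\C^\Lambda$, and hence the same spaces $\cB_t|_\Lambda$. Its polynomially bounded solutions satisfy $P_0\psi=0$, so they solve $H\psi=E\psi$. Conversely, if $H\psi=E\psi$, then $\psi-P_0\psi$ is a solution for $H+P_0$. It has the same amplitudes and the same values on $\Lambda$ as $\psi$, and it inherits \eqref{eq:growth} or square-summability from $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levinson}]
Under (F), Lemmas~\ref{lem:tame}--\ref{lem:jumpF} show that $\theta$ is piecewise continuous and satisfies \eqref{eq:jump} with rational $\nu(E)$.

Under (D), $D$ is the quotient of the perturbation determinants of $H\oplus H'$ and $H_0\oplus H'$ relative to $L$. Hence Proposition~\ref{prop:local} gives, with rational $\nu(E)$,
\begin{equation}\label{eq:Dlocal}
D(z)=(z-E)^{\nu(E)}(c_E+o(1)),\qquad c_E\ne0,
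\end{equation}
at every $E\ne\lambda_0$; at $\lambda_0$ this is trivial. By \eqref{eq:Dlocal}, $|D|$ is bounded above and below near each point of a punctured real neighborhood of $E$, so $\nu$ vanishes there. Since the spectra are compact, $\nu$ has finite support. Now apply the same argument to each of the two determinants separately. The constant $n_0$ of Proposition~\ref{prop:local} vanishes away from the finitely many thresholds, so $N(H)$ and $N(H_0)$ are finite. Finally, \eqref{eq:Dlocal} shows that $\arg D(z)-\nu(E)\arg(z-E)$ has a limit at each $E$. Thus $\theta$ is piecewise continuous and satisfies \eqref{eq:jump}.

In both cases $\theta$ has compact support, so its increments and its jumps sum to zero. The increments therefore sum to $\pi\sum_E\nu(E)$, and $\det S=e^{-2\ii\theta}$ gives $w(S)=-\sum_E\nu(E)$.
\end{proof}

\subsection{Optimality of the hypotheses}

With flat bands, or in dimension $d\ge2$, no rate of decay can replace (F) in general. Indeed, let $H_0$ be a periodic row of isolated vertices, or $\Z^2$ with only its horizontal edges. Every strictly positive summable potential then creates infinitely many eigenvalues above the spectrum of $H_0$, at least one for each component. The moment in (D) cannot be lowered either.

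\begin{proposition}
Let $r\ge2$, let $H_0$ have symbol $\sin^rk$, and let $\omega\colon\Z\to[1,\infty)$ satisfy $\omega(x)=o(|x|^{r-1})$. There is a diagonal $V\ge0$ with $\sum_x\omega(x)V_{xx}<\infty$ such that either $H$ has infinitely many bound states or $\det S$ is not piecewise continuous.
\end{proposition}

\begin{proof}
Let $V_n$ equal $\eps_n=l_n^{-r}$ on $[nl_n,2nl_n]$ and $0$ elsewhere. Choose integers $l_n\to\infty$ so large that $\sum_x\omega(x)(V_n)_{xx}\le2^{-n}$, and put $V=\sum_nV_n$. The determinant of a trace class perturbation $W\ge0$ of a self-adjoint operator $A$ has argument
\[
\int_0^1\eps\tr\bigl(W((A+sW)^2+\eps^2)^{-1}\bigr)\dd s\ge0
\]
at $z=\ii\eps$. Perturbation determinants multiply, so $\arg D(\ii\eps_n)$ is at least this quantity with $A=H_0$, $W=V_n$, and $\eps=\eps_n$.

Let $H_s=H_0+sV_n$, and let $\phi$ be a smooth bump of height $1$ and width $l_n$ centered at $x$. Since $H_0$ is the $r$th power of a difference operator, $\norm{H_s\phi}^2\le C\eps_n^2l_n$. By the Cauchy--Schwarz inequality,
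\[
\langle x|(H_s^2+\eps_n^2)^{-1}|x\rangle\ge\frac{1}{\norm{H_s\phi}^2+\eps_n^2\norm\phi^2}\ge\frac{c}{\eps_n^2l_n}.
\]
Summing over the support of $V_n$ gives $\arg D(\ii\eps_n)\ge cn$. As $\arg D$ is the Poisson integral of $\theta$, the function $\theta$ is essentially unbounded in every neighborhood of $0$.

At energies $0<|E|<1$ every channel has order $1$, so Proposition~\ref{prop:local} applies with $1$ in place of $r$. It shows that $\theta$ is continuous there except at bound states. If these were finite in number and $e^{-2\ii\theta}$ had one-sided limits at $0$, then $\theta$ would be bounded near $0$, a contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}

In dimension $d\ge2$, Theorem~\ref{thm:levinson} holds for every band structure, but we have not given a general analog of the explicit formula in Theorem~\ref{thm:binding}. The possible bindings can be read off whenever the singularities of $G_0$ are known. For the nearest-neighbor lattice $\Z^d$, the resolvent has square-root branching for odd $d$ and logarithmic branching for even $d$ \cite{IJ19}. By \eqref{eq:M}, every positive binding is then $\frac12$ or $1$ for odd $d$, and $1$ for even $d$. It would be interesting to express the bindings at a degenerate critical point through invariants of the singularity of the band.

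The proof under (F) uses periodicity only to show that the entries of $G_0$ are constructible. It therefore applies to any bounded graph whose resolvent entries are algebraic functions, such as a regular tree. Determining which rates of decay are admissible for such graphs, or for higher-dimensional lattices with nondegenerate bands, would require estimates beyond those given here.

\end{document}
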